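\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title{The Macdonald-Koornwinder function transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the inversion and Plancherel formulas, in every rank $n$, for the
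Fourier transform whose kernel is the basic hypergeometric function of type
$C^\vee C_n$. The measure has unbounded support, and the inverse is the same
transform with dual parameters. For $n=1$ this contains the theorem of Koelink
and Stokman on the Askey-Wilson function transform. The inversion formula holds
for generic complex parameters, and for generic real parameters the transform
is unitary as soon as the measure is positive. No genericity is needed on an
explicit domain which contains the domain of the rank one theorem.
\end{abstract}

\maketitle

\section{Introduction.}

The Askey-Wilson function transform of Koelink and Stokman \cite{KS}
diagonalizes the Askey-Wilson $q$-difference operator. Its measure lives on the
unit circle and on an unbounded discrete set. The main theorem of \cite{KS}
says that the transform is unitary, and that it is inverted by the same
transform with dual parameters. Its authors expected this to be the first case
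of a theory of function transforms for root systems. In this paper we establish
that theory for the nonreduced root system $C^\vee C_n$, whose rank one case is
the Askey-Wilson setting.

The kernel has long been available. Cherednik \cite{C} constructed it for
reduced root systems as a series in Macdonald polynomials, and Stokman
\cite{S3} did so for $C^\vee C_n$. Stokman later found its $c$-function
expansion \cite{S4}, and remarked there that the generalization of the
Plancherel and inversion formulas was not known. The later $L^2$-results that
we know of are of rank one, or are built from rank one. A Hecke algebra proof
and a nonsymmetric version of the rank one theorem are given in \cite{S3}, and
Groenevelt \cite{G1} admits certain non-real parameters. The multivariate
functions of \cite{G2} and \cite{GL} are obtained by iterating one-variable
functions, and belong to a different family of difference operators. In higher
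rank, \cite[\S 7]{S3} extends the polynomial transform to polynomials divided
by a Gaussian, which does not involve a mixed measure of unbounded support.

Our measure is obtained from the Koornwinder weight function, divided by a
product of theta functions, by taking iterated residues. Its support has
components of every dimension from $0$ to $n$. We prove that the corresponding
transform is inverted by its dual, and that it is unitary when the measure is
positive. This gives the joint spectral decomposition of van Diejen's commuting
difference operators with respect to this measure. The method is special to
$C^\vee C_n$, and we make no claim for type $A$ or for the exceptional root
systems.

The proof in \cite{KS} rests on the $c$-function expansion and on a limit of
Wronskians. We use neither. Following \cite{C} and \cite{S3}, we show that the
transform exchanges multiplication operators with difference operators, and we
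compute it on the generators of a module. In \cite{S3} the rank one case
requires two cyclic modules, generated by Gaussians. The new point here is the
choice of module. We take the polynomial multiples of the products
$\prod_i(vx_i,v/x_i;q)_\infty$, with $v$ in a suitable $q$-line. These
functions vanish on all but a compact part of the support of the measure, and
they form a dense subspace. The transform maps each of the products to a
multiple of another one.

The plan is as follows. In \S 2 we collect what we need on Koornwinder
polynomials. In \S 3 we construct the measures, and in \S 4 the kernel. The
main theorem is stated in \S 5. The transform of the products is computed in
\S 6, and the proof is finished in \S 7.

{\it Notations and conventions:}
We fix $n\geq1$ and $0<q<1$, and $\tau$ always satisfies $0<\tau<1$. We write
$(z_1,\ldots,z_r;q)_k=\prod_j\prod_{i=0}^{k-1}(1-z_jq^i)$ and
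$\theta(z)=(z,q/z;q)_\infty$. For any number of variables we put
\[
\Pi_v(x)=\prod_i(vx_i,v/x_i;q)_\infty,\qquad
\Theta_v=\Pi_v\Pi_{q/v}=\prod_i\theta(vx_i)\theta(v/x_i).
\]
The group $W=S_n\ltimes\{\pm1\}^n$ acts on $(\C^*)^n$ by permutations and
inversions. We write $\cA$ for the $W$-invariant Laurent polynomials and $\cO$
for the $W$-invariant holomorphic functions. All measures are regarded as
measures on $(\C^*)^n/W$. The set $\Lambda$ of partitions with at most $n$
parts is ordered by comparing the partial sums $\lambda_1+\cdots+\lambda_i$,
$1\leq i\leq n$. The orbit sums $m_\lambda$ form a basis of $\cA$, and
$e_r=m_{\varpi_r}$, with $\varpi_r=(1^r)$, generate $\cA$. Finally $\T$ is the
unit circle, and $d^*z$ is the Haar measure of mass $1/(2^kk!)$ on $\T^k$.

\section{The Koornwinder polynomials.}

For $\bv=(v_1,\ldots,v_m)$ with $|v_j|<1$ we put
\[
\Delta_+(x;\bv)=\prod_{i}\frac{(x_i^2;q)_\infty}{\prod_j(v_jx_i;q)_\infty}
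\prod_{i<j}\frac{(x_ix_j,x_i/x_j;q)_\infty}{(\tau x_ix_j,\tau x_i/x_j;q)_\infty},
\]
and we let $\mu_\bv$ be the measure $\Delta_+(x;\bv)\Delta_+(x^{-1};\bv)\,d^*x$
on $\T^n$. For $m=4$, Gustafson \cite{Gu} proved that
\begin{equation}\label{gust}
\int d\mu_\bv=\prod_{i=1}^n
\frac{(\tau,\tau^{2n-1-i}v_1v_2v_3v_4;q)_\infty}
{(q,\tau^i;q)_\infty\prod_{j<k}(\tau^{i-1}v_jv_k;q)_\infty}.
\end{equation}

In the rest of this section $\tau$ and $\ba=(a_1,a_2,a_3,a_4)=(a,b,c,d)$ are
generic. We choose $\tilde a$ with $\tilde a^2=abcd/q$, and we put
\[
\tilde\ba=(\tilde a,ab/\tilde a,ac/\tilde a,ad/\tilde a),\qquad
\gamma_\lambda=(\tilde a\tau^{n-i}q^{\lambda_i})_{i=1}^n,\qquad
x_0=(a\tau^{n-i})_{i=1}^n.
\]
The Koornwinder polynomials $P_\lambda(\cdot\,;\ba)=m_\lambda+(\text{lower
terms})$ are orthogonal for the bilinear form $\int fg\,d\mu_\ba$ when
$|a_j|<1$, see \cite{Ko}. They are symmetric and rational in $\ba$, with
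denominators which involve $\ba$ only through $abcd$. We write
$\langle f\rangle_\ba$ for the coefficient of $P_0(\cdot\,;\ba)$ in $f\in\cA$.
For $|a_j|<1$ it equals $\int f\,d\mu_\ba/\int d\mu_\ba$.

The quadratic norms and the values at $x_0$ are known by the work of van Diejen
\cite{vD2} and Sahi \cite{Sa}; see also \cite[\S 2]{S1} and \cite[\S 4]{R2}.
With $\gamma=\gamma_\lambda$, the integral $\int P_\lambda^2\,d\mu_\ba$ equals
\begin{equation}\label{norm}
\prod_i\frac{(\gamma_i^2,q\gamma_i^2;q)_\infty}
{(\tilde a\gamma_i,q\gamma_i/\tilde a;q)_\infty
\prod_{j<k}(a_ja_k\gamma_i/\tilde a;q)_\infty}
\prod_{i<j}\prod_{\pm}
\frac{(\gamma_i\gamma_j^{\pm1},q\gamma_i\gamma_j^{\pm1};q)_\infty}
{(\tau\gamma_i\gamma_j^{\pm1},q\gamma_i\gamma_j^{\pm1}/\tau;q)_\infty}.
\end{equation}
With $[z]_\lambda=\prod_i(z\tau^{n-i};q)_{\lambda_i}$ we have
\begin{equation}\label{eval}
P_\lambda(x_0;\ba)=a^{-|\lambda|}[ab]_\lambda[ac]_\lambda[ad]_\lambda\,
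\xi_\lambda(abcd),
\end{equation}
where $\xi_\lambda$ is a nonzero rational function. We put
$R_\lambda(x;\ba)=P_\lambda(x;\ba)/P_\lambda(x_0;\ba)$.

Van Diejen \cite{vD1}, \cite[\S 3]{vD2} constructed an algebra homomorphism
$p\mapsto L_p$ from $\cA$ to $q$-difference operators with
$L_pP_\lambda=p(\gamma_\lambda)P_\lambda$. To describe it, put
\[
\alpha(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{\tilde a(1-z^2)(1-qz^2)},\qquad
\beta(z)=\frac{1-\tau z}{\tau^{1/2}(1-z)}.
\]
Let $\epsilon\in\{0,\pm1\}^n$ have support $J$, and write $|\epsilon|=\#J$ and
$y_j=x_j^{\epsilon_j}$. For $J\subset I\subset\{1,\ldots,n\}$ put
\[
A^{\pm}_{\epsilon,I}=\prod_{j\in J}\alpha(y_j)
\prod_{\substack{j,j'\in J\\ j<j'}}\beta(y_jy_{j'})
\beta\bigl((qy_jy_{j'})^{\pm1}\bigr)
\prod_{\substack{j\in J\\ k\in I\setminus J}}\beta(y_jx_k)\beta(y_j/x_k),
\]
and let $A_\epsilon=A^+_{\epsilon,\{1,\ldots,n\}}$. Then
\begin{equation}\label{L}
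(L_{e_r}f)(x)=\sum_{|\epsilon|\leq r}A_\epsilon(x)B_{r,\epsilon}(x)
f(q^\epsilon x).
\end{equation}
Here $B_{r,\epsilon}=1$ if $|\epsilon|=r$. In general $B_{r,\epsilon}$ is a
linear combination of the sums $\sum_{|\epsilon'|=k}A^-_{\epsilon',J^c}$, taken
over vectors $\epsilon'$ supported in the complement $J^c$. The coefficients
are Laurent polynomials in $\tilde a$ and $\tau$, and depend only on $r$,
$|\epsilon|$ and $k$. Thus $B_{r,\epsilon}$ depends only on the unshifted
variables, and is invariant under their permutations and inversions. Its poles
along the reflection hyperplanes are at most simple, so by invariance it has no
poles on $\T^n$.

By \cite[\S 4]{vD2} and Sahi's duality theorem \cite{Sa}, the same coefficients
with parameters $\tilde\ba$ occur in the Pieri formulas
\begin{equation}\label{pieri}
e_r(x)R_\lambda(x;\ba)=\sum_{|\epsilon|\leq r}
\wt A_\epsilon(\gamma_\lambda)\wt B_{r,\epsilon}(\gamma_\lambda)
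R_{\lambda+\epsilon}(x;\ba),
\end{equation}
where $\wt A_\epsilon(\gamma_\lambda)=0$ if and only if
$\lambda+\epsilon\notin\Lambda$. Finally, Rains \cite[\S 2]{R2} constructed a
linear operator $D$ on $\cA$, independent of $c$ and $d$, such that
\begin{equation}\label{rains}
DP_\lambda(\cdot\,;\ba')=q^{-|\lambda|/2}\prod_i(1-ab\tau^{n-i}q^{\lambda_i})
P_\lambda(\cdot\,;\ba),
\end{equation}
where $\ba'=(a',b',c',d')=(q^{1/2}a,q^{1/2}b,q^{-1/2}c,q^{-1/2}d)$.

The next lemma is a special case of the connection coefficients in \cite{R1}.
We include a proof, modelled on the proof of \eqref{gust} in \cite{R2}.

\begin{lem}\label{product}
As rational functions of $a,b,c,d,v$,
\[
\bigl\langle R_\lambda(\cdot\,;\ba)\bigr\rangle_{(a,b,c,v)}=
\prod_{i=1}^n\frac{(bc\tau^{n-i};q)_{\lambda_i}}
{(abcv\tau^{2n-1-i};q)_{\lambda_i}}
\prod_{k=0}^{\lambda_i-1}\frac{1-q^{-k}\tau^{i-1}v/d}{1-q^{-k}\tau^{i-n}/(ad)}.
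\]
\end{lem}

\begin{proof}
Put $v'=q^{-1/2}v$. Formula \eqref{rains} with $v$ in place of $d$ gives
$\langle Df\rangle_{(a,b,c,v)}=\prod_i(1-ab\tau^{n-i})
\langle f\rangle_{(a',b',c',v')}$. Taking $f=P_\lambda(\cdot\,;\ba')$, we find
that
\[
\bigl\langle P_\lambda(\cdot\,;\ba)\bigr\rangle_{(a,b,c,v)}\Big/
\bigl(d^{|\lambda|}[ab]_\lambda[ac]_\lambda[bc]_\lambda\bigr)
\]
is invariant under $(\ba,v)\mapsto(\ba',v')$. By the symmetry in $a,b,c$ it is
invariant under two more shifts. Consider the three-dimensional torus which
rescales $a,b,c$ freely and fixes $abcd$ and $v/d$. The three shifts generate a
Zariski dense subgroup, so our function is invariant under this torus.

By \eqref{eval}, the left hand side of the lemma therefore becomes invariant
after division by $(ad)^{|\lambda|}[bc]_\lambda/[ad]_\lambda$. The same is
visibly true of the right hand side. A generic orbit meets the hypersurface
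$av\tau^{n-1}=1$, on which the right hand side is $1$. On that hypersurface
\eqref{eval} gives $P_{\lambda'}(x_0;a,b,c,v)=0$ for $\lambda'\neq0$. Hence
$\langle f\rangle_{(a,b,c,v)}=f(x_0)$ there, and the left hand side is $1$ too.
\end{proof}

\section{The measures.}

The parameters of the transform are $\tau$ and nonzero complex numbers
$\bt=(t_1,t_2,t_3,t_4)$, $s$ and $u$, with $s^2=t_1t_2t_3t_4$. We put
$\sigma=s\tau^{n-1}$. The dual parameters are
\[
\tilde t_j=s/t_{5-j},\qquad \tilde u=1/(\sigma u),
\]
with $s$ and $\tau$ unchanged. This is an involution, and it permutes the six
products $t_jt_k$. A tilde on any object refers to the dual parameters.

\begin{Def}
The parameters are generic if $q,\tau,t_1,\ldots,t_4,u$ are multiplicatively
independent, and none of $|t_j|,|\tilde t_j|,|u|,|\tilde u|$ lies in
$\tau^\Z q^\Z$. They are real if $s,u\in\R$ and complex conjugation permutes
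the $t_j$. We let $V$ be the set of real parameters such that
\[
s>0,\qquad u<0,\qquad t_j\notin(-\infty,0),\qquad
t_jt_k\notin[1,\infty)\quad(j\neq k).
\]
The parameters are admissible if they are generic or lie in $V$.
\end{Def}

Each of these properties is preserved by duality, and the generic points of $V$
are dense in $V$. Throughout this section the parameters are admissible, and
$\bv=(v_1,\ldots,v_m)$ is one of the tuples
\begin{equation}\label{tuples}
\bt,\qquad\tilde\bt,\qquad(\bt,uq^k)\quad(k\in\Z).
\end{equation}
We now define $\mu_\bv$ without the condition $|v_j|<1$. For four parameters
the following residue calculus is due to Stokman \cite{S1}. Since we need five,
we give proofs.

For single variables $y,z$ put
\[
w(z)=\frac{(z^2,z^{-2};q)_\infty}{\prod_j\Pi_{v_j}(z)},\qquad
\delta(y,z)=\frac{\Pi_y(z)\Pi_{1/y}(z)}{\Pi_{\tau y}(z)\Pi_{\tau/y}(z)}.
\]
A {\it $v$-string} is a sequence $\omega=(\omega_1,\ldots,\omega_r)$, $r\geq0$,
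with $|\omega_i|>1$ and
\[
\omega_i=\eta_iq^{k_i},\qquad k_i\in\Z_{\geq0},\qquad
\eta_1=v,\qquad\eta_{i+1}=\tau\omega_i.
\]
We put $\eta(\omega)=\eta_{r+1}$ and
\[
E_\omega(z)=\prod_{i=1}^r\frac{\Pi_{1/\omega_i}(z)}
{\Pi_{\tau/\omega_i}(z)\,(\eta_iz,\eta_i/z;q)_{k_i}}.
\]
The poles of $E_\omega$ satisfy $|z|^{\pm1}\geq|\omega_r|/\max(q,\tau)$, so they
stay away from $\T$. A {\it configuration} $\Omega=(\omega^1,\ldots,\omega^m)$
consists of a $v_j$-string $\omega^j$ for each $j$, of total length
$|\Omega|\leq n$. The product over the entries of $\Omega$ telescopes, giving
\begin{equation}\label{wOmega}
w_\Omega(z):=w(z)\prod_{y\in\Omega}\delta(y,z)
=(z^2,z^{-2};q)_\infty\prod_j\frac{E_{\omega^j}(z)}{\Pi_{\eta(\omega^j)}(z)}.
\end{equation}

We define masses $M(\Omega)$ recursively, starting from $M(\emptyset)=1$. If
$\Omega'$ arises by appending $y=\eta q^k$ to $\omega^j$, where
$\eta=\eta(\omega^j)$, then
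\begin{equation}\label{mass}
M(\Omega')=M(\Omega)\,
\frac{(y^{-2};q)_\infty E_{\omega^j}(y)}{(q;q)_\infty(q^{-k},\eta y;q)_k}
\prod_{l\neq j}\frac{E_{\omega^l}(y)}{\Pi_{\eta(\omega^l)}(y)}.
\end{equation}
For generic parameters the factor following $M(\Omega)$ is the residue of
$w_\Omega(z)/z$ at $z=y$. Different strings interact only through the symmetric
factors $\delta(y,y')$, so the order in which they are built does not matter.
We define
\begin{equation}\label{mu}
\int f\,d\mu_\bv=\sum_\Omega M(\Omega)\int_{\T^{n-|\Omega|}}f(\Omega,z)
\prod_iw_\Omega(z_i)\prod_{i<j}\delta(z_i,z_j)\,d^*z.
\end{equation}
The sum is finite. If all $|v_j|<1$, it is the measure of \S 2.

\begin{lem}\label{positive}
On $V$ the measure $\mu_\bv$ is finite and positive. For $f\in\cO$ the integral
$\int f\,d\mu_\bv$ is jointly continuous in $f$ and the parameters, including
$\tau$.
\end{lem}

\begin{proof}
The non-real $v_j$ come in conjugate pairs of modulus less than one. At most one
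$v_j$ lies in $[1,\infty)$, and at most one is negative. So there are at most
two nonempty strings, and they are real and of opposite sign. The integrands on
the tori are nonnegative.

Consider \eqref{mass}. The factors $(q^{-k};q)_k$ and $(\eta y;q)_k$ both have
sign $(-1)^k$. For each entry $\omega_i$ of $\omega^j$ we have
$1<|y|<|\omega_i|$. Hence $\Pi_{1/\omega_i}(y)$ and $\Pi_{\tau/\omega_i}(y)$ are
positive, and all $2k_i$ factors of $(\eta_iy,\eta_i/y;q)_{k_i}$ are negative.
So $E_{\omega^j}(y)>0$. Now let $l\neq j$. If $v_ly<0$, all factors belonging to
$l$ are positive. If $v_ly>0$, then $\omega^l$ is empty and
$v_ly\leq v_lv_j<1$, so $\Pi_{v_l}(y)>0$. A conjugate pair contributes a
positive product. Thus every mass is finite and positive.

The only factors in the denominator of \eqref{wOmega} which can become small on
$\T$ are of the form $|1-\zeta z|^2$ with $\zeta$ real and close to $\pm1$.
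There is at most one for each sign. Since $|1\mp z|\leq2|1-\zeta z|$ for
$\pm\zeta>0$, they are compensated by $|1-z^2|^2$. So $w_\Omega$ is bounded on
$\T$, locally uniformly in the parameters, and each term of \eqref{mu} is
continuous by dominated convergence. A term disappears when the last entry $y$
of one of its strings reaches $\pm1$. Its mass then tends to zero because of
the factor $(y^{-2};q)_\infty$.
\end{proof}

\begin{lem}\label{dense}
Let $Y\subset\C$ be the union of $[-2,2]$ and a finite set. Then $\cA$ is dense
in the continuous $W$-invariant functions on $\{x: x_i+x_i^{-1}\in Y\}$. In
particular, if $F\in\cO$ and $\int Fp\,d\mu_\bv=0$ for all $p\in\cA$, then
$F=0$.
\end{lem}

\begin{proof}
Polynomials are dense in $C(Y)$, by Lagrange interpolation and the Weierstrass
theorem. Taking products and symmetrizing gives the first statement. It implies
$F\mu_\bv=0$. The density of $\mu_\bv$ on $\T^n$ is nonzero almost everywhere,
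so $F$ vanishes on $\T^n$, and hence identically.
\end{proof}

\begin{lem}\label{continue}
Consider an expression $h_0+\sum_i\int h_i\,d\mu_{\bv_i}$, where the $\bv_i$ are
finitely many of the tuples \eqref{tuples}. Assume that $h_0\in\C$ and
$h_i\in\cO$ are holomorphic in $(\bt,s,u)$, and jointly continuous in these
parameters and $\tau$. Suppose that the expression vanishes for all generic
parameters for which the entries of $\bt$, $\tilde\bt$ and all $\bv_i$ have
modulus less than $q$. Then it vanishes for all admissible parameters.
\end{lem}

\begin{proof}
Start with generic parameters such that in each tuple
\[
v_j\notin\R,\qquad v_jv_l^{\pm1}\notin\R_{>0},\qquad
|v_j/v_l|\notin\tau^\Z q^\Z\qquad(j\neq l).
\]
Replace $(\bt,s,u)$ by $(\rho\bt,\rho^2s,\rho u)$ with $0<\rho\leq1$. This
multiplies each tuple \eqref{tuples} by $\rho$. We show that \eqref{mu} is
real analytic in $\rho$, apart from removable singularities.

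The masses are analytic in $\rho$. The term of $\Omega$ is analytic except at
values $\rho_0$ for which $w_\Omega$ has a pole on $\T$. By \eqref{wOmega} this
happens when some $y=\eta(\omega^j)q^k$, $k\geq0$, has modulus one. By our
assumptions $j$ is determined by $\rho_0$, and the only poles on $\T$ are the
distinct simple poles $y$ and $1/y$. To continue the term past $\rho_0$, indent
$\T$ slightly so that $y$ stays inside and $1/y$ stays outside. For
$\rho>\rho_0$ we move each of the $n-|\Omega|$ contours back to $\T$, picking up
the residue at $y$ and minus the residue at $1/y$. Terms with two or more
residues vanish, because $\delta(z,z^{\pm1})=0$. The $2(n-|\Omega|)$ terms with
one residue are equal by $W$-invariance. Their sum is the term of the
configuration $\Omega'$ in \eqref{mass}, whose integrand is regular near the
torus. These $\Omega'$ are precisely the configurations which enter \eqref{mu}
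at $\rho_0$, and each comes from one $\Omega$. This proves the analyticity.

The expression vanishes for small $\rho$, hence for $\rho=1$. The parameters
just treated are dense, and \eqref{mu} is continuous near any generic point. So
the expression vanishes for all generic parameters. By lemma \ref{positive} it
vanishes on $V$.
\end{proof}

From now on we write $\mu=\mu_\bt$ and $P_\lambda=P_\lambda(\cdot\,;\bt)$. After
clearing denominators, lemma \ref{continue} shows for generic parameters that
\begin{equation}\label{orth}
\int P_\lambda P_{\lambda'}\,d\mu=\delta_{\lambda,\lambda'}N_\lambda,\qquad
N_\lambda=\wt N_\lambda\neq0,
\end{equation}
where $N_\lambda$ is \eqref{norm} with $\ba=\bt$. On $V$ we define $P_\lambda$
by orthogonalizing $m_\lambda$ against the lower monomials. By lemma
\ref{positive} it is continuous on $V$, so \eqref{orth} holds on $V$ with
$N_\lambda>0$.

\section{The Macdonald-Koornwinder function.}

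We use $L_p$, $R_\lambda$ and $\gamma_\lambda$ with the parameters
\[
\ba=(t_1,t_2,t_3,q/t_4),\qquad\tilde a=\tilde t_1,\qquad\text{so that}\qquad
\tilde\ba=(\tilde t_1,\tilde t_2,\tilde t_3,q/\tilde t_4).
\]
Define
\[
H_p=\Pi_{t_4}\circ L_p\circ\Pi_{t_4}^{-1},\qquad
H_p^-=\Theta_v^{-1}\circ H_p\circ\Theta_v .
\]
The operators $H_{e_r}$ and $H^-_{e_r}$ are obtained from \eqref{L} by replacing
$\alpha$ in $A_\epsilon$, but not in $B_{r,\epsilon}$, by $\alpha^+$ and
$\alpha^-$ respectively, where
\[
\alpha^+(z)=-\frac{qz}{s}\,\frac{\prod_j(1-t_jz)}{(1-z^2)(1-qz^2)},\qquad
\alpha^-(z)=\frac{\alpha^+(z)}{qz^2}.
\]
In particular $H^-_p$ does not depend on $v$. We also put
\[
G_\lambda=\prod_{i=1}^n(-s\tau^{n-i})^{\lambda_i}q^{\lambda_i(\lambda_i-1)/2},
\qquad
C(v)=\prod_{i=1}^n\prod_{j=1}^4\frac1{(vt_j\tau^{i-1};q)_\infty}.
\]

\begin{lem}\label{ops}
{\rm(i)} For $f\in\cA$, the functions $H_{e_r}f$, $H^-_{e_r}f$ and
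$\Pi_{qv}^{-1}H_{e_r}(\Pi_vf)$ lie in $\cA$. Their coefficients are Laurent
polynomials in $\bt,s,\tau^{1/2}$, and polynomials in $v$.

{\rm(ii)} $H_{e_r}m_\lambda=(G_{\lambda+\varpi_r}/G_\lambda)\,
m_{\lambda+\varpi_r}+(\text{lower terms})$.

{\rm(iii)} Let $|t_j|<1$, and let $f,g$ be $W$-invariant and holomorphic near
$\{q\leq|x_i|\leq q^{-1}\}$. Then
$\int(H_{e_r}f)\,g\,d\mu=\int f\,(H^-_{e_r}g)\,d\mu$.
\end{lem}

\begin{proof}
(i) Let $Q$ be a common denominator of the coefficients in \eqref{L}. It is a
product of factors $1-q^kx_i^2$ and $1-q^kx_ix_j^{\pm1}$. Let $g$ be a
$W$-invariant meromorphic function, holomorphic at all points $q^\epsilon x$ for
a given $x$. We can approximate $g$ at these points, to any order, by elements
of $\cA$, and $L_{e_r}$ preserves $\cA$. So the germ of $QL_{e_r}g$ at $x$ lies
in the ideal $(Q)$ modulo every power of the maximal ideal. By Krull's theorem
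it lies in $(Q)$, that is, $L_{e_r}g$ is holomorphic at $x$.

The quotient $\Pi_v(q^\epsilon x)/\Pi_{qv}(x)$ is a Laurent polynomial in $x$
and a polynomial in $v$. So each of the three functions is $1/Q$ times a Laurent
polynomial with coefficients of the stated kind. For generic $t_4$ and $v$, the
previous paragraph shows that it is regular at the general points of $Q=0$.
Hence the division by $Q$ is exact for generic parameters, and then for all.

(ii) In the region $|x_1|\gg\cdots\gg|x_n|\gg1$, the coefficient of
$f(q^\epsilon x)$ in $H_{e_r}f$ is $x^\epsilon$ times a power series in the
$x_{i+1}/x_i$ and $1/x_n$. We have $\epsilon\leq\varpi_r$. For
$\epsilon=\varpi_r$ the series has constant term
$\prod_{i\leq r}(-s\tau^{n-i})$, and the shift multiplies $x^\lambda$ by
$q^{\lambda_1+\cdots+\lambda_r}$.

(iii) By $W$-invariance it suffices to compare the terms with
$\epsilon=\varpi_k$, $0\leq k\leq r$. Up to a constant, the term on the left is
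\[
\int_{\T^n}\Delta_+(q^\epsilon x;\bt)\Delta_+(x^{-1};\bt)\,(qx)^\epsilon
B_{r,\epsilon}(x)f(q^\epsilon x)g(x)\,d^*x.
\]
We meet no poles when $|x_1|=\cdots=|x_k|$ increases from $1$ to $q^{-1}$. Then
we substitute $x\mapsto q^{-\epsilon}x^{-1}$. This interchanges the two factors
$\Delta_+$, interchanges $f$ and $g$, and turns $(qx)^\epsilon$ into
$x^{-\epsilon}$. The result is the term on the right.
\end{proof}

We define $\cG:\cA\to\cA$ by $\cG p=\wt H_p1$. Thus
\begin{equation}\label{Gp}
\cG(pf)=\wt H_p\,\cG f,\qquad
\cG m_\lambda=G_\lambda m_\lambda+(\text{lower terms}),
\end{equation}
the second formula by induction from lemma \ref{ops}(ii). In particular $\cG$ is
invertible. Part (i) of the next proposition is a form of the
Cherednik-Macdonald-Mehta identities of \cite{C} and \cite{S3}. Part (ii) is the
identity on which the main theorem rests.

\begin{prop}\label{gauss}
For admissible parameters the following holds.

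{\rm(i)} $\cG P_\lambda=G_\lambda\wt P_\lambda$. Consequently
\begin{equation}\label{transpose}
\int(\cG f)\,g\,d\wt\mu=\int f\,(\wt\cG g)\,d\mu,\qquad f,g\in\cA.
\end{equation}

{\rm(ii)} $\cG(\Pi_v^{-1})=C(v)\Pi_{\sigma v}$, as power series in $v$ with
coefficients in $\cA$.
\end{prop}

\begin{proof}
The identities $\cG P_\lambda=G_\lambda\wt P_\lambda$ and (ii) are rational in
the parameters and continuous on $V$. So we may assume that the parameters are
generic, with $|t_j|,|\tilde t_j|<1$. Put
\[
\ell_\lambda(f)=\frac{\Pi_{\tilde t_4}(\gamma_\lambda)}{\Pi_{\tilde t_4}(\gamma_0)}
\cdot\frac{\int fR_\lambda\Pi_{t_4}\,d\mu}{\int\Pi_{t_4}\,d\mu}.
\]
For $|v|<1$ we have $\Pi_v^{-1}\Pi_{t_4}\mu=\mu_{(a,b,c,v)}$. We also have
\[
\sigma\tilde a=abc\tau^{n-1},\quad\sigma/\tilde a=q\tau^{n-1}/d,\quad
\tilde t_4\tilde a=bc,\quad\tilde t_4/\tilde a=q/(ad).
\]
Hence lemma \ref{product} and \eqref{gust} can be written as
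\[
\langle R_\lambda\rangle_{(a,b,c,v)}=
\frac{\Pi_{\sigma v}(\gamma_\lambda)\,\Pi_{\tilde t_4}(\gamma_0)}
{\Pi_{\sigma v}(\gamma_0)\,\Pi_{\tilde t_4}(\gamma_\lambda)},\qquad
\frac{\int d\mu_{(a,b,c,v)}}{\int d\mu_{(a,b,c,0)}}=C(v)\Pi_{\sigma v}(\gamma_0).
\]
Therefore
\begin{equation}\label{ell}
\ell_\lambda(\Pi_v^{-1})=C(v)\Pi_{\sigma v}(\gamma_\lambda),
\end{equation}
and in particular $\ell_\lambda(1)=1$. Suppose that
$\ell_\lambda(f)=F(\gamma_\lambda)$ for some $F\in\cA$ and all $\lambda$. Then
\eqref{pieri} gives $\ell_\lambda(e_rf)=(\wt H_{e_r}F)(\gamma_\lambda)$. By
induction,
\begin{equation}\label{ellG}
\ell_\lambda(f)=(\cG f)(\gamma_\lambda),\qquad f\in\cA.
\end{equation}
The points $\gamma_\lambda$ are Zariski dense. So (ii) follows by comparing the
Taylor coefficients in \eqref{ell}.

The function $\Pi_{t_4}R_\lambda$ is an eigenfunction of $H_p$ with eigenvalue
$p(\gamma_\lambda)$. Lemma \ref{ops}(iii) and \eqref{ellG} thus give
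$\cG H_p^-f=p\,\cG f$. For $f=1$ and dual parameters this says
$\wt H_p^-1=\wt\cG^{-1}p$. Using lemma \ref{ops}(iii) once more, we get
\[
\int(\cG p)(\wt\cG^{-1}p')\,d\wt\mu=\int(\wt H_p1)(\wt H^-_{p'}1)\,d\wt\mu
=\int\wt H_{pp'}1\,d\wt\mu,
\]
which is symmetric in $p$ and $p'$. Substituting $p=\wt\cG f$ and $p'=\wt\cG g$,
we see that $\cG\wt\cG$ is symmetric with respect to $\wt\mu$. It is triangular
by \eqref{Gp}, so $\cG\wt\cG\wt P_\lambda=G_\lambda^2\wt P_\lambda$. Dually
$\wt\cG\cG P_\lambda=G_\lambda^2P_\lambda$. Hence $\cG P_\lambda$ is an
eigenvector of $\cG\wt\cG$ with eigenvalue $G_\lambda^2$ and leading term
$G_\lambda m_\lambda$. For $\lambda'<\lambda$ we have
$G_{\lambda'}^2\neq G_\lambda^2$, because the exponents of $s$ or of $\tau$
differ. This proves $\cG P_\lambda=G_\lambda\wt P_\lambda$, and
\eqref{transpose} follows from \eqref{orth}.
\end{proof}

\begin{Def}
For admissible parameters, the Macdonald-Koornwinder function is
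\[
\psi(x,\gamma)=\sum_{\lambda\in\Lambda}\frac{G_\lambda}{N_\lambda}\,
P_\lambda(x)\wt P_\lambda(\gamma).
\]
\end{Def}

Up to a constant, $\psi(x,\gamma)/(\Pi_{t_4}(x)\Pi_{\tilde t_4}(\gamma))$ is the
basic hypergeometric function of \cite{S3} and \cite{S4}. We work with its
holomorphic numerator. The next proposition is essentially in \cite{S3}; we need
it for nongeneric points of $V$ as well.

\begin{prop}\label{kernel}
The series converges absolutely and locally uniformly on
$(\C^*)^n\times(\C^*)^n$, and $\psi(x,\gamma)=\wt\psi(\gamma,x)$. For
$f,p\in\cA$,
\begin{gather}
\int\psi(x,\gamma)f(x)\,d\mu(x)=(\cG f)(\gamma),\label{repro}\\
\wt H_p\psi(x,\cdot)=p(x)\psi(x,\cdot),\qquad
H_p\psi(\cdot,\gamma)=p(\gamma)\psi(\cdot,\gamma).\label{eigen}
\end{gather}
\end{prop}

\begin{proof}
The $G_\lambda$ decay like a Gaussian. By duality, convergence follows if
$|P_\lambda|/|N_\lambda|^{1/2}\leq\exp O(|\lambda|+1)$ on compact sets.

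On $V$, the function $P_\lambda/N_\lambda^{1/2}$ has norm one in $L^2(\mu)$. It
is a polynomial of degree $|\lambda|$ in the variables $x_i+x_i^{-1}$. In these
variables the density of $\mu$ has a positive lower bound on some cube. The
estimate follows by expanding in the Legendre polynomials of the cube.

For generic parameters, $|N_\lambda|$ has a positive lower bound by
\eqref{norm}. We apply \eqref{pieri} with $\ba$ replaced by $\bt$. Its
coefficients are built from values of the functions $\alpha$ and $\beta$ on
finitely many $q$-lines. No pole is met, and both functions have finite nonzero
limits at $0$ and $\infty$. So the coefficients are bounded in $\lambda$, and
the coefficient of $R_{\lambda+\varpi_r}$ is bounded away from zero. Solving for
$R_{\lambda+\varpi_r}$, and using induction on $\sum_i(n+1-i)\lambda_i$, we get
$|R_\lambda(\cdot\,;\bt)|\leq\exp O(|\lambda|+1)$ on compact sets. Comparison of
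leading terms shows that the same coefficient equals
$P_{\lambda+\varpi_r}(x_0)/P_\lambda(x_0)$. So $P_\lambda(x_0)$ satisfies the
same estimate, and convergence follows.

The duality and \eqref{repro} follow from \eqref{orth} and proposition
\ref{gauss}(i). Integrate the two sides of the first equation in \eqref{eigen}
against $f(x)\,d\mu(x)$. The results are $\wt H_p\cG f$ and $\cG(pf)$, which
agree by \eqref{Gp}. So lemma \ref{dense} gives the first equation, and the
second is its dual.
\end{proof}

\section{The Macdonald-Koornwinder function transform.}

We fix admissible parameters. The measure $\nu$ of the transform is the one
attached by the rules of \S 3 to the weight function
\[
\frac{\Delta_+(x;\bt)\Delta_+(x^{-1};\bt)}{\Theta_u(x)},
\]
where the fifth string may now start at any point of $uq^\Z$ outside the closed
unit disc. To be precise, for $v=uq^k$ we have
\[
\Theta_u=\kappa_v\Pi_v\Pi_{q/v},\qquad\kappa_v=\bigl(u^{2k}q^{k(k-1)}\bigr)^n.
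\]
On a given compact set we define $\nu=\mu_{(\bt,v)}/(\kappa_v\Pi_{q/v})$, with
$v\in uq^\Z$ so large that $\Pi_{q/v}$ has no zeros on the set. The quotient
$\Pi_{v/q}/\Pi_v$ lies in $\cA$, and lemmas \ref{continue} and \ref{dense} give
$\mu_{(\bt,v)}=(\Pi_{v/q}/\Pi_v)\,\mu_{(\bt,v/q)}$. So the definition does not
depend on $v$, and
\begin{equation}\label{nu}
\Pi_{q/v}\,\nu=\kappa_v^{-1}\mu_{(\bt,v)}\qquad\text{for all }v\in uq^\Z.
\end{equation}

We call $\nu$ {\it positive} if it is a positive measure and is concentrated on
the real locus, the set where $e_1,\ldots,e_n$ are real. By lemma \ref{positive}
this is the case on $V$. There, with $t_1$ the entry of largest modulus, the
support consists of the points $(\omega,\omega',z)$ with
$z\in\T^{n-r-r'}$ and
\begin{align*}
\omega_i&=u\tau^{i-1}q^{k_i}<-1,&&k_1\leq\cdots\leq k_r,\\
\omega_i'&=t_1\tau^{i-1}q^{l_i}>1,&&0\leq l_1\leq\cdots\leq l_{r'},
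\end{align*}
for integers $k_i$ and $l_i$.

We choose a square root $K$ of
\begin{equation}\label{K}
K^2=\tilde u^{2n}\prod_{i=1}^n\prod_{j=1}^4\theta(ut_j\tau^{i-1}).
\end{equation}
This number is nonzero. It is self-dual because $\theta(1/z)=-\theta(z)/z$, and
we take $\wt K=K$. Our space of test functions is the increasing union
\[
\cS=\bigcup_{v\in uq^\Z}\Pi_{q/v}\,\cA.
\]
By \eqref{nu}, $f\nu$ is a finite measure of compact support for each $f\in\cS$.
By lemma \ref{ops}(i), the operators $H_p$ preserve $\cS$.

\begin{Def}
For a $W$-invariant function $f$ such that $f\nu$ is a finite measure of compact
support, the Macdonald-Koornwinder function transform of $f$ is
\[
(\cF f)(\gamma)=K\int f(x)\psi(x,\gamma)\,d\nu(x).
\]
\end{Def}

If $\nu$ is positive, we write $\cH$ for the Hilbert space of $W$-invariant
functions which are square integrable with respect to $\nu$.

\begin{thm}\label{main}
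Let $n\geq1$ and $0<\tau<1$, and let the parameters be admissible.

{\rm(a)} The transform $\cF$ is a bijection from $\cS$ onto $\wt\cS$, with
inverse $\wt\cF$. For $p\in\cA$ and $f\in\cS$,
\[
\cF(pf)=\wt H_p\cF f,\qquad\cF(H_pf)=p\,\cF f.
\]

{\rm(b)} Suppose that the parameters are real and that $\nu$ is positive, as is
always the case on $V$. Then $\wt\nu$ is positive and $K$ is real. The transform
$\cF$, defined on the compactly supported elements of $\cH$, extends to a
unitary operator $\cH\to\wt\cH$ with inverse $\wt\cF$.

{\rm(c)} Under the assumptions of {\rm(b)}, let $p\in\cA$ have real
coefficients. Then $H_p$ is essentially self-adjoint on $\cS$, and $\cF$ carries
its closure to multiplication by $p$ on $\wt\cH$.
\end{thm}

\begin{rem}
Let $n=1$, and let $(a,b,c,d,t)$ lie in the parameter domain of \cite{KS}. Put
$\bt=(a,b,c,q/d)$ and $u=dt$, and take $s,K>0$. These parameters lie in $V$. Let
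$C_0=(q,ab,ac,bc,qa/d;q)_\infty$, which is self-dual. By the expansion formula
\cite[Thm.~4.2]{S2}, the Askey-Wilson function $\phi_\gamma$ of \cite{KS}
satisfies
\[
\psi(x,\gamma)=C_0\,\Pi_{t_4}(x)\Pi_{\tilde t_4}(\gamma)\phi_\gamma(x).
\]
The measure of \cite{KS} is $C_0K\,\Pi_{t_4}^2\,\nu$. So the substitution
$f\mapsto\Pi_{t_4}f$ and its dual turn \cite[Thm.~1]{KS} into a special case of
theorem \ref{main}(b).
\end{rem}

\begin{rem}
Part (b) also applies outside $V$. For example, take generic real parameters
with $u<0$, $t_1,t_2\in(0,1)$ and $t_3,t_4\in(-1,0)$. Suppose that none of the
lines $u\tau^iq^\Z$, $0\leq i<n$, has a point between $1/t_3$ and $1/t_4$. Then
$\Pi_{t_3}(y)\Pi_{t_4}(y)>0$ in \eqref{mass}, and the proof of lemma
\ref{positive} shows that $\nu$ is positive. Nongeneric parameters outside $V$
are not covered by the theorem.
\end{rem}

\section{The transform of an infinite product.}

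In this section we compute $\cF$ on the generators of $\cS$, and we prove the
intertwining relations. For $f\in\cS$ we have $\cF f\in\cO$. Fubini's theorem
and the dual of \eqref{repro} give
\begin{equation}\label{moments}
\int(\cF f)\,g\,d\wt\mu=K\int f\,(\wt\cG g)\,d\nu,\qquad g\in\cA.
\end{equation}
By lemma \ref{dense}, these numbers determine $\cF f$.

\begin{prop}\label{key}
For $v\in uq^\Z$,
\[
\cF\,\Pi_{q/v}=K\kappa_v^{-1}C(v)\,\Pi_{\sigma v}.
\]
\end{prop}

\begin{proof}
Note that $C(v)$ is finite for admissible parameters. By \eqref{nu} and
\eqref{moments} we must show, for each fixed $g\in\cA$, that
\[
C(v)^{-1}\int\wt\cG g\,d\mu_{(\bt,v)}=\int g\,\Pi_{\sigma v}\,d\wt\mu.
\]
By lemma \ref{ops}(i), this is an identity to which lemma \ref{continue}
applies. So we may assume $|t_j|,|\tilde t_j|,|v|<q$. Then
$\mu_{(\bt,v)}=\Pi_v^{-1}\mu$. Expand $\Pi_v^{-1}$ in powers of $v$, and apply
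\eqref{transpose} to each coefficient. The result follows from proposition
\ref{gauss}(ii).
\end{proof}

\begin{prop}\label{inter}
For $p\in\cA$ and $f\in\cS$ we have $\cF(pf)=\wt H_p\cF f$ and
$\cF(H_pf)=p\,\cF f$.
\end{prop}

\begin{proof}
The first relation is immediate from \eqref{eigen}. For the second we may take
$p=e_r$. We first show that
\begin{equation}\label{symm}
\int(H_{e_r}f)\,g\,d\nu=\int f\,(H_{e_r}g)\,d\nu,\qquad g\in\cA.
\end{equation}
Write $f=h\Pi_{q/v}$ with $h\in\cA$. By lemma \ref{ops}(i) we have
$H_{e_r}f=h'\Pi_{q^2/v}$ with $h'\in\cA$. By \eqref{nu}, formula \eqref{symm}
reads
\[
\kappa_{v/q}^{-1}\int h'g\,d\mu_{(\bt,v/q)}
=\kappa_v^{-1}\int h\,(H_{e_r}g)\,d\mu_{(\bt,v)}.
\]
Keep $h$ and $g$ fixed. By lemma \ref{continue} we may assume $|t_j|<q$ and
$|v|<q^2$. The function $f/\Theta_u=h/(\kappa_v\Pi_v)$ is then holomorphic near
$\{q\leq|x_i|\leq q^{-1}\}$, and
\[
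H^-_{e_r}(f/\Theta_u)=(H_{e_r}f)/\Theta_u=h'/(\kappa_{v/q}\Pi_{v/q}).
\]
So the identity is lemma \ref{ops}(iii).

The dual of \eqref{Gp} says $H_{e_r}\wt\cG g=\wt\cG(e_rg)$. With \eqref{moments}
and \eqref{symm} we get
\[
\int\cF(H_{e_r}f)\,g\,d\wt\mu=K\int f\,\wt\cG(e_rg)\,d\nu
=\int(\cF f)\,e_rg\,d\wt\mu
\]
for all $g\in\cA$. Lemma \ref{dense} completes the proof.
\end{proof}

\section{Completion of the proof of theorem \ref{main}.}

We begin with (a). For $v\in uq^\Z$ we have $\sigma v=q/\tilde v$ with
$\tilde v\in\tilde uq^\Z$. So $\cF\Pi_{q/v}\in\wt\cS$ by proposition \ref{key}.
Since $\cF(p\Pi_{q/v})=\wt H_p\cF\Pi_{q/v}$, and $\wt H_p$ preserves $\wt\cS$,
the transform maps $\cS$ into $\wt\cS$. By proposition \ref{inter} and its dual,
\[
\wt\cF\cF(pf)=\wt\cF\wt H_p\cF f=p\,\wt\cF\cF f,\qquad p\in\cA,\ f\in\cS.
\]
Now apply proposition \ref{key} with $v=u$, and its dual with
$\tilde v=q\tilde u$. We have $\wt\kappa_{q\tilde u}=\tilde u^{2n}$ and
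$q\tilde u\tilde t_j\tau^{i-1}=q/(ut_{5-j}\tau^{n-i})$. Hence
\[
\wt\cF\cF\,\Pi_{q/u}=K^2\tilde u^{-2n}C(u)\wt C(q\tilde u)\,\Pi_{q/u}
=\frac{K^2\tilde u^{-2n}}{\prod_{i,j}\theta(ut_j\tau^{i-1})}\,\Pi_{q/u}
=\Pi_{q/u}
\]
by \eqref{K}. Every $f\in\cS$ has a multiple $pf\in\cA\,\Pi_{q/u}$ with
$0\neq p\in\cA$. Then $p\,\wt\cF\cF f=pf$, so $\wt\cF\cF f=f$. By duality
$\cF\wt\cF$ is the identity on $\wt\cS$. This proves (a).

We turn to (b). Whenever $\cF f$ is defined, Fubini's theorem and the duality of
$\psi$ give
\begin{equation}\label{fubini}
\int(\cF f)\,F\,d\wt\nu=\int f\,(\wt\cF F)\,d\nu,\qquad F\in\wt\cS.
\end{equation}
Put $f^*(x)=\overline{f(\bar x)}$. On the real locus $\bar x\in Wx$, so
$f^*=\bar f$ there. For real parameters the numbers $G_\lambda$, $N_\lambda$,
$K^2$ and the coefficients of $P_\lambda$ and $\wt P_\lambda$ are real. Hence
$(\cF f)^*=\varepsilon\,\cF(f^*)$, where $\varepsilon=\bar K/K$ is the sign of
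$K^2$. By \eqref{fubini} and (a),
\begin{equation}\label{parseval}
\int FF^*\,d\wt\nu=\varepsilon\int|f|^2\,d\nu,\qquad f\in\cS,\ F=\cF f.
\end{equation}

So $\varepsilon\int FF^*d\wt\nu\geq0$ on $\wt\cS$. By \eqref{nu} and lemma
\ref{dense}, the inequality extends to all continuous $W$-invariant $F$ of
compact support. The density of $\wt\nu$ on $\T^n$ is positive almost
everywhere, and $\T^n$ is separated from the rest of the support. Taking $F$
supported near $\T^n$, we find $\varepsilon=1$. Next let $U$ be an open subset
of $(\C^*)^n/W$ which is disjoint from its complex conjugate, and let $F_1,F_2$
be supported in $U$. For $F=F_1+\zeta F_2^*$ the inequality reads
\[
\bar\zeta\int F_1F_2\,d\wt\nu+\zeta\int F_1^*F_2^*\,d\wt\nu\geq0
\qquad\text{for all }\zeta\in\C.
\]
This forces both integrals to vanish, so $\wt\nu$ vanishes on $U$. Thus $\wt\nu$
is concentrated on the real locus, and the inequality says that it is positive.

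The space $\cS$ is dense in $\cH$. Indeed, let $g\in\cH$ be orthogonal to $\cS$.
For each $v\in uq^\Z$ the finite measure $\bar g\,\Pi_{q/v}\,\nu$ annihilates
$\cA$, so it is zero by lemma \ref{dense}. Since $\Pi_{q/v}\to1$ locally
uniformly as $|v|\to\infty$, we get $g=0$. Likewise $\wt\cS$ is dense in
$\wt\cH$. By \eqref{parseval} and (a), the map $\cF:\cS\to\wt\cS$ extends to a
unitary operator $\mathcal U:\cH\to\wt\cH$, whose inverse is the extension of
$\wt\cF$.

Let $f\in\cH$ have compact support. By continuity, \eqref{fubini} also holds
with $\mathcal Uf$ in place of $\cF f$. So $\int(\cF f-\mathcal Uf)F\,d\wt\nu=0$
for all $F\in\wt\cS$. The argument of the previous paragraph gives
$\cF f=\mathcal Uf$ almost everywhere. This proves (b).

Finally, by (a) the operator $\mathcal U$ carries $H_p$ on $\cS$ to
multiplication by $p$ on $\wt\cS$. If $p$ has real coefficients, it is real on
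the support of $\wt\nu$. The density argument above, applied to $(p\pm i)\bar g$
in place of $\bar g$, shows that $(p\pm i)\wt\cS$ is dense in $\wt\cH$. Hence
$\wt\cS$ is a core for the self-adjoint operator of multiplication by $p$. This
proves (c). \qed

\end{document}
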